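# Reconstruction of the unintegrated gluon distribution from forward polarized ρ-electroproduction

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, in leading-order $\kappa$-factorization, the $Q^2$-dependence of the helicity-amplitude ratio $T_{11}/T_{00}$ at fixed $x$ determines the unintegrated gluon distribution up to its normalization. The proof includes the genuine twist-3 contributions. It covers arbitrary polynomial meson distribution amplitudes for a running factorization scale, and an explicit range of them for a fixed scale. It rests on a closed form of the twist-3 impact factor in Mellin space, which also gives a gluon-independent relation between the two amplitudes. We derive error bounds for data in a finite $Q^2$ range and, for the asymptotic distribution amplitude, an explicit inversion.

## I. Introduction

Hard processes at high energy probe the proton through the unintegrated gluon distribution (UGD) ${\cal F}(x,\kappa^2)$, where $\kappa$ is the transverse momentum of the gluon. In $\kappa$-factorization an amplitude is the convolution of the UGD with a process-dependent impact factor (IF). The $\kappa$-shape of the UGD contains nonperturbative information and has to be taken from experiment.

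Bolognino, Celiberto, Ivanov and Papa [1] proposed to use for this purpose the ratio $T_{11}/T_{00}$ of the transverse and longitudinal amplitudes of $\rho$-meson electroproduction. With the twist-2 and twist-3 IFs of Refs. [2,3], they found that six UGD models give predictions different enough for the H1 data [4] to discriminate among them. The comparison was later extended to cross sections [5]. The same ratio has been studied in the dipole approach [6] and, most recently, with nonlinear small-$x$ evolution [7].

All these works go from a model to the data. They leave open whether two different shapes can give the same ratio, and how one can go back from the ratio to the UGD. The closest direct relation that we know is due to Martin, Ryskin and Teubner [8] and to Ivanov and Kirschner [9],

$$
\frac{T_{11}}{T_{00}}=\frac{\langle M\rangle}{Q}\,\frac{1+\gamma}{\gamma}\,. \tag{1}
$$

It holds in the leading-logarithmic approximation for a gluon density with constant anomalous dimension $\gamma$, and contains an effective mass $\langle M\rangle$. For inclusive deep inelastic scattering, Ref. [10] formulated a parametrization-free reconstruction of the dipole amplitude, and Ref. [11] proved uniqueness for truncated versions of the kernel. Those problems are linear, whereas a ratio of amplitudes depends nonlinearly on the UGD.

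The aim of this paper is to solve the inverse problem for $T_{11}/T_{00}$. The key observation is that the Mellin transforms of the two IFs differ by a *rational* function, even when the three-parton terms are kept. The measured ratio then becomes a coefficient in a linear differential equation for the integrated gluon density, and color neutrality of the proton selects its solution.

In Section II we define the amplitudes, the approximations and the class of UGDs. In Section III we derive the closed form of the IFs, the uniqueness statement and the error bounds. In Section IV we discuss their consequences and limits.

## II. Theoretical setup

We consider $\gamma^*(\lambda_\gamma)\,p\to\rho(\lambda_\rho)\,p$ in the forward direction, with $s=W^2\gg Q^2$ and $x=Q^2/s$.

### A. Helicity amplitudes in $\kappa$-factorization

The amplitudes of Refs. [1–3] can be written as

$$
T_{00}={\cal N}\frac{s}{Q^3}\,{\cal L},\qquad
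T_{11}={\cal N}\frac{s\,m_\rho}{2Q^4}\,{\cal T},\qquad
\{{\cal L},{\cal T}\}=\frac{Q^2}{6}\int_0^\infty\frac{d\kappa^2}{\kappa^4}\,{\cal F}(x,\kappa^2)\,J_{L,T}(\alpha), \tag{2}
$$

where $\alpha=\kappa^2/Q^2$ and ${\cal N}\propto i\alpha_s e f_\rho$ is common to both. We use the experimental sign convention for $T_{11}$. Our observable is

$$
r(Q^2)=\frac{2Q}{m_\rho}\frac{T_{11}}{T_{00}}=\frac{\cal T}{\cal L}\,. \tag{3}
$$

Let $\bar y=1-y$, $\eta=y\bar y$ and $c=N_c/C_F=9/4$. Let $x_1,x_2,x_3$ be the momentum fractions of quark, antiquark and gluon, with measure $[dx]=dx_1dx_2$ on the simplex. Put $b_i=x_i\bar x_i$ and $b_{ij}=x_ix_j/(x_i+x_j)$. The IFs are

$$
J_L=\int_0^1\!dy\,\varphi_1\frac{\alpha}{\alpha+\eta},\qquad
J_T=\int_0^1\!dy\,w\,\frac{\alpha(\alpha+2\eta)}{(\alpha+\eta)^2}+\int[dx]\,(K_MM+K_SS), \tag{4}
$$

$$
K_M=\frac{b_1\alpha}{\alpha+b_1}\left[\frac{2-c}{\alpha\bar x_3+x_1x_2}-\frac{c}{\alpha\bar x_2+x_1x_3}\right],
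$$

$$
K_S=-\frac{2+c}{\bar x_1}-\frac{x_1}{\alpha+b_1}\left[\frac{(2-c)x_1\alpha}{\alpha\bar x_3+x_1x_2}-2\right]+\frac{c\,x_2x_3}{\bar x_1(\alpha\bar x_1+x_2x_3)}\,.
$$

Here $\varphi_1$ is the twist-2 distribution amplitude (DA), normalized to one. The weight $w=-[(y-\bar y)\varphi_1^T+\varphi_A^T]/\eta$ collects the two-parton twist-3 DAs. The three-parton DAs obey $S(x_1,x_2)=-M(x_2,x_1)$.

We call the DAs *polynomial* if $\varphi_1/\eta$ and $\hat M=M/(x_1x_2x_3)$ are polynomials, as in any truncation of the conformal expansion [12]. By Eqs. (17)–(25) of Ref. [3], $\varphi_1^T$ and $\varphi_A^T$ are then polynomials vanishing at $y=0,1$. Only the part of $w$ symmetric under $y\leftrightarrow\bar y$ contributes, so we may write $w=\sum_k w_k\eta^k$.

The *standard* DAs, used in Refs. [1,3,5–7], have four parameters: $a_2$, $\zeta_A=\zeta^A_{3\rho}$, $\zeta_V=\zeta^V_{3\rho}$ and $\zeta_\omega=-\zeta^A_{3\rho}\,\omega^A_{\{1,0\}}$. For them

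$$
\begin{aligned}
\varphi_1&=6\eta\,[1+6a_2(1-5\eta)],\\
\hat M&=360\zeta_A+5040\zeta_V(x_2-x_1)+180\zeta_\omega(3-7x_3),\\
w&=3(1-2\eta)+3a_2(1-12\eta+30\eta^2)+20\zeta_A(1-9\eta)\\
&\quad+105\zeta_V(1-16\eta+46\eta^2)+\tfrac{15}{4}\zeta_\omega(1-16\eta+14\eta^2),
\end{aligned}\tag{5}
$$

where $w$ follows from Eqs. (2.25)–(2.28) of Ref. [7]. The Wandzura–Wilczek (WW) approximation is $\hat M=0$. The *asymptotic* case has in addition $\varphi_1=6\eta$.

### B. Assumptions and approximations

(i) Our results are exact consequences of Eqs. (2)–(4). They inherit the approximations discussed in Ref. [1]: leading order, neglect of higher twists, and cancellation of real parts and $t$-dependence in the ratio. Terms quadratic in the dipole amplitude [7] are not included.

(ii) We vary $Q^2$ at *fixed $x$*, and the UGD has no separate dependence on the hard scale. A scan at fixed $W$ is equivalent if the $x$-dependence of ${\cal F}$ factorizes.

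(iii) The scale $\mu$ of the DAs is either *fixed* or *running*. In the running case $\mu^2\propto Q^2$, with $\mu>\Lambda_{\rm QCD}$ in the measured range, and the DAs obey one-loop evolution with a fixed number of flavors. Each non-asymptotic coefficient is then a finite combination of powers $[\ln(\mu^2/\Lambda_{\rm QCD}^2)]^{-d}$ with $d>0$ [12].

(iv) The proofs evaluate the integrals (2) at small or complex $Q^2$. These values serve only as auxiliary functions of the UGD. We do not assume that they describe the physical process there.

### C. Class of unintegrated gluon distributions

We call a locally integrable real function ${\cal F}$ *admissible* if $\int^\infty d\kappa^2|{\cal F}|/\kappa^4$ converges and ${\cal F}=O(\kappa^2)$ for $\kappa\to0$. The second condition is the usual expression of color neutrality. We call it *positive* if, in addition, ${\cal F}\ge0$ and ${\cal F}\not\equiv0$.

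Suppressing $x$, we define

$$
\Sigma(z)=\int_0^\infty\frac{d\kappa^2}{\kappa^2}\,{\cal F}(\kappa^2)\frac{z}{\kappa^2+z},\qquad
G(Q^2)=\int_0^1dy\,\Sigma(\eta Q^2). \tag{6}
$$

Thus $G$ is the integrated gluon density, defined with a smooth cutoff at $\kappa\sim Q$. Both functions are analytic off the negative real axis.

The function $G$ determines ${\cal F}$. Indeed, the substitution $q^2=4\eta Q^2$ gives $2Q\,G=\int_0^{Q^2}dq^2\,\Sigma(q^2/4)/\sqrt{Q^2-q^2}$. Abel inversion, followed by Stieltjes inversion [13], yields

$$
\Sigma\!\left(\frac{Q^2}{4}\right)=\frac2\pi\frac{d}{dQ^2}\int_0^{Q^2}\frac{dq^2\,q\,G(q^2)}{\sqrt{Q^2-q^2}},\qquad
{\cal F}(\kappa^2)=\frac1\pi\,{\rm Im}\,\Sigma(-\kappa^2+i0), \tag{7}
$$

the last equality holding almost everywhere.

We write $\tau=\ln Q^2$, in arbitrary units, and $\partial=d/d\tau$. Rational functions of $\partial$ are defined through

$$
\frac{1}{\partial+k}f(Q^2)=\int_0^1du\,u^{k-1}f(uQ^2),\qquad k\ge0. \tag{8}
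$$

From Eqs. (2) and (4),

$$
{\cal L}=\int_0^1 dy\,\frac{\varphi_1}{6\eta}\,\Sigma(\eta Q^2),\qquad
{\cal T}_{\rm WW}=(2-\partial)\int_0^1 dy\,\frac{w}{6\eta}\,\Sigma(\eta Q^2). \tag{9}
$$

A positive UGD has $0<z\Sigma'(z)<\Sigma(z)$. If also $\varphi_1\ge0$, it follows that

$$
0<\partial{\cal L}<{\cal L}<N,\qquad N\equiv\partial^{-1}{\cal L}. \tag{10}
$$

## III. Analysis

### A. Impact factors in Mellin space

**Statement 1.** *For polynomial DAs and every admissible UGD,*

$$
{\cal L}=h_L(\partial)\,G,\qquad {\cal T}=h_T(\partial)\,G, \tag{11}
$$

*where $h_{L,T}(\gamma)$ are rational functions that depend only on the DAs. Their poles are simple and lie in $\{0,-\frac32,-2,-\frac52,\dots\}$. At infinity $h_L$ is bounded and $h_T=A\gamma+O(1)$. For the standard DAs,*

$$
h_L=1+3a_2\frac{1-\gamma}{2\gamma+3},\qquad
h_T=h_0+a_2h_2+\zeta_Ah_A+\zeta_Vh_V+\zeta_\omega h_\omega, \tag{12}
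$$

$$
\begin{aligned}
h_0&=-\gamma+1+\frac2\gamma=\frac{(2-\gamma)(1+\gamma)}{\gamma},\\
h_2&=\frac\gamma4+\frac38+\frac2\gamma-\frac{105}{8(2\gamma+3)},\\
h_A&=\frac{50\gamma}{3}+\frac{45}{4}+\frac{40}{3\gamma}-\frac{90}{\gamma+2},\\
h_V&=\frac{35\gamma}{4}-\frac{595}{8}+\frac{70}{\gamma}-\frac{9695}{8(2\gamma+3)}-\frac{945}{\gamma+2}+\frac{2275}{\gamma+3},\\
h_\omega&=\frac{85\gamma}{16}+\frac{435}{32}+\frac{5}{2\gamma}+\frac{735}{32(2\gamma+3)}-\frac{225}{4(\gamma+2)}-\frac{35}{4(\gamma+3)}.
\end{aligned}\tag{13}
$$

*For running $\mu$, the DA parameters stand to the left of the operators.*

*Proof.* Let $P(b)=\alpha/(\alpha+b)$. Since $b_1-b_{12}=x_1^2x_3/\bar x_3$,

$$
\frac{\alpha}{(\alpha+b_1)(\alpha\bar x_3+x_1x_2)}=\frac{P(b_{12})-P(b_1)}{x_1^2x_3},
$$

and likewise for $2\leftrightarrow3$. Hence

$$
\begin{aligned}
K_M&=\frac{\bar x_1}{x_1}\left[(2-c)\frac{P(b_{12})-P(b_1)}{x_3}-c\,\frac{P(b_{13})-P(b_1)}{x_2}\right],\\
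K_S&=-\frac{2P(b_1)+cP(b_{23})}{\bar x_1}-(2-c)\frac{P(b_{12})-P(b_1)}{x_3}.
\end{aligned}
$$

This is the momentum-space counterpart of the dipole decomposition of Ref. [6]. After exchanging $x_1\leftrightarrow x_2$ in the term with $S$, the three-parton part of $J_T$ becomes

$$
\begin{aligned}
\int[dx]\,\hat M\Big\{&(2-c)x_2P(b_{12})-\frac{c\,x_3^2}{\bar x_2}P(b_{13})\\
&+\bar x_1[cx_3-(2-c)x_2]P(b_1)+x_1x_2\Big[\frac{2x_3}{\bar x_2}-2+c\Big]P(b_2)\Big\}.
\end{aligned}\tag{14}
$$

We now apply $\int_0^\infty d\alpha\,\alpha^{\gamma-2}$, with $0<{\rm Re}\,\gamma<1$, and omit a common factor $\pi/\sin\pi\gamma$. The function $P(b)$ becomes $b^{\gamma-1}$, and the two-parton kernel in $J_T$ becomes $(2-\gamma)\eta^{\gamma-1}$. The integrals $I_k=\int_0^1dy\,\eta^{\gamma-1+k}$ obey

$$
\frac{I_{k+1}}{I_k}=\frac{\gamma+k}{2(2\gamma+2k+1)}. \tag{15}
$$

The asymptotic $J_L$, for which ${\cal L}=G$, has the well-known transform $6I_1$ (see, e.g., Ref. [14]). We define $h_{L,T}$ as the transforms of $J_{L,T}$ divided by $6I_1$.

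In the terms of Eq. (14) with $b_{ij}$, put $x_i=uy$ and $x_j=u\bar y$, so that $b_{ij}=u\eta$ and $[dx]=u\,du\,dy$. Their coefficients are polynomials in $u,y$ divisible by $u$. These terms therefore give combinations of $I_k/(\gamma+l)$ with integer $l\ge2$. In the terms with $b_i$, put $x_i=y$. The remaining integration gives a polynomial in $y$, hence a combination of the $I_k$. By Eq. (15), $h_{L,T}$ have the stated poles and growth.

For $\hat M=x_1,x_2,x_3$ these steps turn Eq. (14) into

$$
\begin{aligned}
X_1&=-\frac{11I_1}{8(\gamma+3)}+\frac34(I_1-2I_2),\\
X_2&=(I_0-2I_1)\left[\frac1{\gamma+3}-\frac{9}{8(\gamma+2)}\right]+\frac{11}{48}(I_0-4I_1+4I_2),\\
X_3&=-\frac{I_0}{8(\gamma+2)(\gamma+3)}-\frac{9(I_0-3I_1)}{8(\gamma+3)}+\frac{19}{48}(I_0-4I_1+2I_2)+\frac5{48}(I_1-2I_2).
\end{aligned}
$$

For the standard DAs, using $x_1+x_2+x_3=1$,

$$
\begin{aligned}
6I_1h_T={}&(2-\gamma)\sum_kw_kI_k+360\zeta_A(X_1+X_2+X_3)\\
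&+5040\zeta_V(X_2-X_1)+180\zeta_\omega(3X_1+3X_2-4X_3).
\end{aligned}
$$

Substituting $I_0/I_1=4+2/\gamma$ and $I_2/I_1=(\gamma+1)/(4\gamma+6)$ gives Eqs. (12) and (13).

Finally, by Mellin inversion $J_{L,T}(\alpha)/\alpha$ is a superposition of powers $(Q^2/\kappa^2)^\gamma$, on which $\partial$ acts as $\gamma$. Thus Eq. (11) holds for each $\kappa$ separately. Admissibility makes all the integrals absolutely convergent, so it survives the integration with ${\cal F}$. ∎

As a check, $h_T(1)$ must equal $J_T(\infty)=\int dy\,w+(2+c)\int[dx]\,M/\bar x_2$, which can be read directly from Eq. (4). Both expressions give $2+\frac{45}4\zeta_A+\frac{63}4\zeta_V+\frac{81}{16}\zeta_\omega$.

At fixed $\mu$, Eq. (11) implies $h_L(\partial){\cal T}=h_T(\partial){\cal L}$. After clearing denominators, this is a local differential relation from which the UGD has dropped out. In the asymptotic case, at fixed $x$ and with the overall $\alpha_s$ divided out, it reads

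$$
\partial\,(Q^2T_{11})=\frac{m_\rho}{2}\,(2-\partial)(1+\partial)\,(Q\,T_{00}). \tag{16}
$$

### B. Uniqueness

**Statement 2.** *Let the DAs be polynomial. Let ${\cal F}_1$ be a positive UGD and ${\cal F}_2$ an admissible UGD of any sign. Suppose that they give the same ratio, ${\cal T}_2{\cal L}_1={\cal T}_1{\cal L}_2$, on some open interval of $Q^2$. Then ${\cal F}_2={\rm const}\times{\cal F}_1$ in each of the following cases:*

*(a) $\mu$ is running, with arbitrary initial values of the DA parameters;*

*(b) $\mu$ is fixed, and the standard DAs are taken in the WW approximation with $-1<a_2<7/8$;*

*(c) $\mu$ is fixed, and the standard DAs satisfy*

$$
0\le a_2\le0.16,\qquad0\le\zeta_A\le0.025,\qquad0\le\zeta_V\le0.01,\qquad0\le\zeta_\omega\le0.05. \tag{17}
$$

*More generally, for fixed $\mu$ and $A\ne0$, the possible ${\cal F}_2$ form a linear space of dimension at most $n$. Here $n$ is the number of zeros of $h_T(\gamma)-h_T(1)h_L(\gamma)$ in ${\rm Re}\,\gamma\ge1$, counted with multiplicity.*

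Case (b) covers the range $0\le a_2\le0.6$ of Ref. [1]. The range of $a_2$ in case (c) contains the lattice result $0.132\pm0.027$ at $\mu=2$ GeV [15].

*Proof.* The amplitudes are analytic near the given interval and in the upper half of the $Q^2$ plane. The identity ${\cal T}_2{\cal L}_1={\cal T}_1{\cal L}_2$ therefore holds on the ray $Q^2=i\lambda$, where we put $\lambda=e^\tau$. We study it for $\tau\to-\infty$. In the running case $|\ln(\mu^2/\Lambda_{\rm QCD}^2)|\to\infty$ on this ray, so $h_L\to1$ and $h_T\to h_0$. A superscript $\infty$ will denote these limits, or the unchanged functions if $\mu$ is fixed.

*Behavior at the origin.* For ${\rm Re}\,\alpha\ge0$ we have $|P(b)|\le\sqrt{|\alpha|/b}$ and $|1-P(b)|\le\min(1,b/|\alpha|)$. The two-parton kernel equals $P(2-P)$, and the coefficients in Eq. (14) are bounded. Hence $J(\alpha)=O(|\alpha|^{1/2})$ and $J(\alpha)-J(\infty)=O(1/|\alpha|)$ for both IFs. Splitting Eq. (2) at $\kappa^2=\lambda$ gives

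$$
\{{\cal L},{\cal T}\}=\frac{Q^2}{6}\big[h_{L,T}(1)\,\sigma(\lambda)+O(R(\lambda))\big], \tag{18}
$$

$$
\sigma(\lambda)=\int_\lambda^\infty\frac{d\kappa^2}{\kappa^4}{\cal F},\qquad
R(\lambda)=\int_0^\infty\frac{d\kappa^2}{\kappa^4}|{\cal F}|\min\!\left(\frac{\kappa}{\sqrt\lambda},\frac{\lambda}{\kappa^2}\right).
$$

For any admissible UGD, $R$ is bounded and $\sigma=O(|\tau|)$, so $G=O(|\tau|e^\tau)$.

For the positive ${\cal F}_1$ there are two possibilities. Either $\sigma\to\infty$, or $\sigma$ has a finite positive limit and $R\to0$ by dominated convergence. In both cases $R/\sigma\to0$. Since $h_L(1)=1$, we conclude that ${\cal L}_1\neq0$ for small $\lambda$ and that $r={\cal T}_1/{\cal L}_1\to h_T^\infty(1)$.

*The differential system.* Write

$$
h_T(\gamma)-r\,h_L(\gamma)=A\gamma+B+\sum_k\frac{d_k}{\gamma+k},
$$

and set $E_k=(\partial+k)^{-1}G_2$. The equation ${\cal T}_2=r{\cal L}_2$ becomes

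$$
A\,\partial G_2=-B\,G_2-\sum_kd_kE_k,\qquad\partial E_k=G_2-kE_k. \tag{19}
$$

This is a linear system $\partial V=\mathsf U(\tau)V$ for the vector $V=(G_2,E_k)$, and $V=O(|\tau|e^\tau)$. The matrix $\mathsf U$ does not depend on ${\cal F}_2$. It has a limit $\mathsf U^\infty$, with

$$
\det(\gamma-\mathsf U^\infty)=\frac{h_T^\infty(\gamma)-h_T^\infty(1)h_L^\infty(\gamma)}{A^\infty}\prod_k(\gamma+k). \tag{20}
$$

Let $n$ be the number of its eigenvalues in ${\rm Re}\,\gamma\ge1$.

*Counting the solutions.* We use a standard Lyapunov-function argument [16]. Choose $\theta<1$ such that no eigenvalue has $\theta\le{\rm Re}\,\gamma<1$. Put $Y=e^{-\theta\tau}V$, which tends to zero as $\tau\to-\infty$, and $\mathsf B=\mathsf U^\infty-\theta$. Let $\Pi_\pm$ be the spectral projectors of $\mathsf B$ for the right and left half-planes, so that $\Pi_+$ has rank $n$. Define

$$
\Omega(Y)=\int_0^\infty du\left(|e^{-u\mathsf B}\Pi_+Y|^2-|e^{u\mathsf B}\Pi_-Y|^2\right).
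$$

Along solutions,

$$
\partial\Omega=|\Pi_+Y|^2+|\Pi_-Y|^2+o(1)|Y|^2\ge\tfrac14|Y|^2
$$

for all $\tau$ below some $\tau_0$ independent of $Y$. Since $\Omega\to0$ at $-\infty$, a nonzero solution has $\Omega>0$ at $\tau_0$, and therefore $\Pi_+Y(\tau_0)\ne0$.

Thus $\Pi_+Y(\tau_0)=0$ forces $G_2=0$ on a segment of the ray. By analyticity and Eq. (7), ${\cal F}_2=0$. The linear map ${\cal F}_2\mapsto\Pi_+Y(\tau_0)$ is injective, and the space of possible ${\cal F}_2$ has dimension at most $n$. As it contains ${\cal F}_1$, it remains to show that $n=1$.

In case (a), $h_0(\gamma)-h_0(1)=(1-\gamma)(\gamma+2)/\gamma$, so $n=1$. In case (b),

$$
h_T-2h_L=\frac{1-\gamma}{\gamma(2\gamma+3)}\left[\left(2-\frac{a_2}2\right)\gamma^2+(7-8a_2)\gamma+6(1+a_2)\right].
$$

The quadratic has positive coefficients, so its zeros lie in ${\rm Re}\,\gamma<0$. The count for case (c) is given in Section III E. ∎

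### C. Data in a finite range of $Q^2$

Statement 2 concerns exact data. We now allow for errors, and use no analytic continuation.

Take the standard DAs at fixed $\mu$, in the range (17), where $A<0$. The only possible zero of $h_L$ is at $\gamma=-3(1+a_2)/(2-3a_2)\le-3/2$. Hence

$$
\frac{h_T}{h_L}=\frac C\gamma+Z(\gamma),\qquad{\cal T}=CN+Z(\partial){\cal L}, \tag{21}
$$

with $C>0$ and $Z=A'\gamma+Z_1(\gamma)$. Here $A'<0$, and $Z_1$ is bounded at infinity and has poles only at $\gamma\le-3/2$. So $Z_1(\partial)$ is a constant $B'$ plus a convolution over smaller $\tau$ with an integrable kernel $\chi$. Define two numbers that depend only on the DAs,

$$
\beta=\sup_{\nu\in\mathbb R}{\rm Re}\,Z(-\tfrac12+i\nu),\qquad K=C+|A'|+|B'|+\int|\chi|. \tag{22}
$$

**Statement 3.** *Normalize two positive UGDs by $N_1(Q_1^2)=N_2(Q_1^2)=1$. Suppose that $r_1\ge r_*>\max(\beta,0)$ and $|r_1-r_2|\le\epsilon$ for $Q_0\le Q\le Q_1$. Then*

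$$
\left[\int_0^{Q_1^2}\frac{dQ^2}{Q_1^2}\,(G_1-G_2)^2\right]^{1/2}\le\frac{\epsilon+(2K+r_*)\,Q_0/Q_1}{(1-\frac32a_2)(r_*-\beta)}. \tag{23}
$$

*Proof.* Let $\Delta$ denote the difference between the two UGDs, and let $\langle f,g\rangle=\int_0^{Q_1^2}dQ^2fg$. We use the passivity method of control theory [17] to show that

$$
\langle\Delta{\cal L},\Delta{\cal T}\rangle\le\beta\,\|\Delta{\cal L}\|^2. \tag{24}
$$

Since $\Delta N(Q_1^2)=0$, integration by parts gives

$$
\langle\Delta{\cal L},C\Delta N\rangle=-\frac C2\|\Delta N\|^2\le0,\qquad
\langle\Delta{\cal L},A'\partial\Delta{\cal L}\rangle\le-\frac{A'}2\|\Delta{\cal L}\|^2.
$$

The operator $Z_1(\partial)$ involves only smaller virtualities, so in its contribution we may set $\Delta{\cal L}=0$ above $Q_1^2$. Plancherel's theorem for $e^{\tau/2}\Delta{\cal L}$ bounds this contribution by $\sup_\nu{\rm Re}\,Z_1(-\frac12+i\nu)\,\|\Delta{\cal L}\|^2$. The three terms add up to Eq. (24).

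Put $\tilde r=r_1$ in the measured range and $\tilde r=r_*$ below it, and write $\Delta{\cal T}=\tilde r\,\Delta{\cal L}+f$. By Eqs. (10) and (21), $0<{\cal L}_i<1$ and $|{\cal T}_i|\le K$ for $Q\le Q_1$. In the measured range $f=(r_1-r_2){\cal L}_2$, so $|f|\le\epsilon$. Below it $|f|\le2K+r_*$. Equation (24) now gives

$$
(r_*-\beta)\|\Delta{\cal L}\|\le\|f\|\le\epsilon Q_1+(2K+r_*)Q_0.
$$

Finally $\Delta G=h_L(\partial)^{-1}\Delta{\cal L}$, and $|h_L|\ge1-\frac32a_2$ on ${\rm Re}\,\gamma=-\frac12$. The same truncation and Plancherel argument gives Eq. (23). ∎

In the asymptotic case $\beta=3/2$. For a representative choice with all genuine twist-3 terms, Section III E shows that $\beta<3$.

For orientation, the H1 central values $T_{11}/T_{00}=0.786,\ 0.619,\ 0.511$ at $Q^2=3.1,\ 4.8,\ 7.5$ GeV$^2$ [4] correspond to $r=3.57,\ 3.50,\ 3.61$ for $m_\rho=0.776$ GeV. These points are not at a common $x$, and we use them only to indicate the size of $r$.

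### D. Explicit solution for the asymptotic DA

The asymptotic case is the one used for the comparison of models in Ref. [1]. Here the solution is explicit and the error bound is much stronger.

For a positive UGD put $v=N/G$ and $\gamma_{\rm eff}=\partial\ln G$. By Eq. (10), $v>1$ and $0<\gamma_{\rm eff}<1$. Equation (11) reads $r=2v+1-\gamma_{\rm eff}$, so $r>2$ and $r-1<2v<r$. Since $\partial v=1-v\gamma_{\rm eff}$, we obtain a Riccati equation and a quadrature:

$$
\partial v=1+(r-1)v-2v^2,\qquad G\propto\frac1v\exp\int\frac{d\tau}{v}. \tag{25}
$$

**Statement 4.** *Let $\hat r$ be continuous, with $|\hat r-r|\le\epsilon$ and $\hat r\ge r_*>1$ for $Q_0\le Q\le Q_1$. Let $\hat v$ solve the Riccati equation with $\hat r$ in place of $r$, starting from $\hat v(Q_0^2)=\hat r(Q_0^2)/2-1/4$. Then, throughout this range,*

$$
|\hat v-v|\le\frac\epsilon2+\frac14\left(\frac{Q_0^2}{Q^2}\right)^{r_*-1}. \tag{26}
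$$

*Proof.* The solution $\hat v$ starts above $(r_*-1)/2$. It cannot reach this value, because $\partial\hat v\ge1$ there, and the quadratic term bounds it from above. The difference $\delta=\hat v-v$ obeys

$$
\partial\delta=(\hat r-r)\hat v-(2\hat v+\gamma_{\rm eff})\,\delta.
$$

Therefore $\partial|\delta|\le-2\hat v\,(|\delta|-\epsilon/2)$ almost everywhere. Initially $|\delta|-\epsilon/2\le1/4$, because $r-1<2v<r$. Integration with $2\hat v\ge r_*-1$ gives Eq. (26). ∎

For $r_*=3.5$, the second term in Eq. (26) is below $0.05$ already at $Q^2=2Q_0^2$. The unknown initial condition is thus quickly forgotten.

If $r$ is known exactly, it extends analytically to all $Q^2>0$, and we may take $\epsilon=0$, $r_*=2$ and $Q_0\to0$. Equations (25) and (7) then give ${\cal F}$ explicitly, up to its normalization.

### E. Tools and estimates

*The zero count in case (c).* Define $H_j=\gamma[h_j(\gamma)-h_j(1)]/(1-\gamma)$. From Eq. (13), $H_0=\gamma+2$ and

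$$
\begin{aligned}
H_2&=-\frac\gamma4-\frac58+\frac{63}{8(2\gamma+3)},\qquad H_A=-\frac{50}3(\gamma+1)+\frac{60}{\gamma+2},\\
H_V&=-\frac{35\gamma}4+\frac{651}8+\frac{5817}{8(2\gamma+3)}+\frac{630}{\gamma+2}-\frac{6825}{4(\gamma+3)},\\
H_\omega&=-\frac{85\gamma}{16}-\frac{443}{32}-\frac{441}{32(2\gamma+3)}+\frac{75}{2(\gamma+2)}+\frac{105}{16(\gamma+3)}.
\end{aligned}
$$

We must show that

$$
H\equiv\gamma\,\frac{h_T-h_T(1)h_L}{1-\gamma}=H_0+a_2\left[H_2-\frac{3h_T(1)\gamma}{2\gamma+3}\right]+\zeta_AH_A+\zeta_VH_V+\zeta_\omega H_\omega
$$

has no zero in ${\rm Re}\,\gamma\ge1$.

On the line $\gamma=1+i\nu$ we have ${\rm Re}\,H_0=3$, ${\rm Re}\,H_2\ge-7/8$, ${\rm Re}\,H_A\ge-100/3$ and ${\rm Re}[\gamma/(2\gamma+3)]\le1/2$. In ${\rm Re}\,H_\omega$ the pole at $-2$ outweighs that at $-3/2$, so ${\rm Re}\,H_\omega>-19.2$. For $H_V$, convexity of $1/u$ and then the Cauchy–Schwarz inequality give

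$$
\begin{aligned}
{\rm Re}\,H_V&\ge\frac{581}8+\frac{908}{6.25+\nu^2}+\frac{1890}{9+\nu^2}-\frac{6825}{16+\nu^2}\\
&\ge\frac{581}8+\frac{2798}{8.2+\nu^2}-\frac{6825}{16+\nu^2}
\ge\frac{581}8-\frac{(\sqrt{6825}-\sqrt{2798})^2}{7.8}>-41.
\end{aligned}
$$

In the range (17), $h_T(1)<2.692$. Hence, on this line,

$$
{\rm Re}\,H\ge3-4.92\,a_2-\tfrac{100}3\zeta_A-41\,\zeta_V-19.2\,\zeta_\omega>0.009.
$$

In the same range $A=-1+\frac14a_2+\frac{50}3\zeta_A+\frac{35}4\zeta_V+\frac{85}{16}\zeta_\omega<-0.19$. The function $H+A\gamma$ is analytic and bounded in ${\rm Re}\,\gamma\ge1$. By the minimum principle, its real part exceeds $A$ throughout this half-plane. Therefore ${\rm Re}\,H>-A({\rm Re}\,\gamma-1)\ge0$, and $n=1$.

*The constant $\beta$.* For the illustrative values $a_2=2/15$, $\zeta_A=0.02$, $\zeta_V=0.008$ and $\zeta_\omega=0.04$, partial fractions give, with rounded coefficients,

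$$
Z=1.8038-0.4385\,\gamma+\frac{58.05}{\gamma+2}+\frac{38.25}{\gamma+3}-\frac{95.4434}{\gamma+17/8}.
$$

On $\gamma=-\frac12+i\nu$, the quantity $3-{\rm Re}\,Z$ has a positive denominator and the numerator

$$
\nu^2\,(0.977\nu^4-16.72\nu^2+112.2)+212.1.
$$

The discriminant of the bracket is about $-159$. The numerator is therefore positive, with a margin far larger than the rounding, and $\beta<3$.

## IV. Discussion

Reference [1] argued, from six examples, that $T_{11}/T_{00}$ constrains the $\kappa$-shape of the UGD. We have shown that, within the same factorization formulas and at fixed $x$, this ratio determines the shape completely. We have also found a relation between the two amplitudes that no choice of UGD can alter. Equation (16) and its full twist-3 version therefore test the IFs and DAs separately from the proton input.

For a pure power ${\cal F}\propto\kappa^{2\gamma}$ with $0<\gamma<1$, the integrals (2) still converge and $r=h_T/h_L$. In the asymptotic case this has the form of Eq. (1), with the effective mass now fixed at $\langle M\rangle=m_\rho(1-\gamma/2)$. Equation (25) extends that relation to an arbitrary scale dependence of the gluon density.

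The stable quantity is the smoothly integrated density $G$. The last step, Eq. (7), cannot be stable, as the following example shows. Multiply the model $\kappa^2/(\kappa^2+\kappa_0^2)$ of Ref. [3] by $1+\cos[\nu\ln(\kappa^2/\kappa_0^2)]$. The integral (6) is elementary, and $\Sigma(z)$ is multiplied by

$$
1+\delta_\nu\frac{\sin\nu u}{\nu u},\qquad u=\ln\frac{z}{\kappa_0^2},\qquad\delta_\nu=\frac{\pi\nu}{\sinh\pi\nu}.
$$

Take the WW approximation with $\varphi_1\ge0$, which implies $w\ge0$. The derivative of $\sin u/u$ is at most $1/2$ in modulus, and $\Sigma\le(2-\partial)\Sigma$. By Eq. (9), the relative changes of ${\cal L}$ and ${\cal T}$ are at most $\delta_\nu$ and $\delta_\nu(1+\nu/2)$. For $\nu=3$, a 100% modulation with a period of about a factor 8 in $\kappa^2$ changes the ratio by less than 0.6% at every $Q^2$. Realistic data can thus resolve only the smooth part of the $\kappa$-shape.

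Three further limits should be kept in mind. Case (a) of Statement 2 relies on the analytic form of the one-loop evolution, so it is a property of the leading-order formulas. At fixed $\mu$ outside the ranges (b) and (c), for instance for the sum-rule value $\zeta_A\simeq0.03$ at 1 GeV, we have proved only the bound $n\le5$ for the standard DAs with $A\neq0$. Lastly, the constants in Eq. (23) are not optimized, and its second term is not small over the $Q^2$ range of HERA, unlike that of Eq. (26).

These results suggest presenting future measurements of $T_{11}/T_{00}$, in particular at the Electron-Ion Collider, in bins of fixed $x$. Equations (19) and (25) can then be integrated directly, without parametrizing the UGD.

## References

[1] A.D. Bolognino, F.G. Celiberto, D.Yu. Ivanov, A. Papa, Eur. Phys. J. C **78** (2018) 1023 [arXiv:1808.02395].

[2] I.V. Anikin, D.Yu. Ivanov, B. Pire, L. Szymanowski, S. Wallon, Nucl. Phys. B **828** (2010) 1 [arXiv:0909.4090].

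[3] I.V. Anikin, A. Besse, D.Yu. Ivanov, B. Pire, L. Szymanowski, S. Wallon, Phys. Rev. D **84** (2011) 054004 [arXiv:1105.1761].

[4] F.D. Aaron *et al.* [H1 Collaboration], JHEP **1005** (2010) 032 [arXiv:0910.5831], Table 54.

[5] A.D. Bolognino, F.G. Celiberto, D.Yu. Ivanov, A. Papa, W. Schäfer, A. Szczurek, arXiv:2107.13415.

[6] A. Besse, L. Szymanowski, S. Wallon, Nucl. Phys. B **867** (2013) 19 [arXiv:1204.2281]; JHEP **1311** (2013) 062 [arXiv:1302.1766].

[7] R. Boussarie, L. Delle Rose, M. Fucilla, A. Papa, L. Szymanowski, S. Wallon, arXiv:2603.25363.

[8] A.D. Martin, M.G. Ryskin, T. Teubner, Phys. Rev. D **55** (1997) 4329.

[9] D.Yu. Ivanov, R. Kirschner, Phys. Rev. D **58** (1998) 114026 [hep-ph/9807324].

[10] H. Hänninen, A. Kykkänen, H. Schlüter, arXiv:2509.05005.

[11] H. Hänninen, J. Ilmavirta, A. Kykkänen, arXiv:2612.30681.

[12] P. Ball, V.M. Braun, Y. Koike, K. Tanaka, Nucl. Phys. B **529** (1998) 323 [hep-ph/9802299].

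[13] D.V. Widder, *The Laplace Transform*, Princeton University Press (1941), Chapter VIII.

[14] R. Enberg, B. Pire, L. Szymanowski, S. Wallon, Eur. Phys. J. C **45** (2006) 759 [hep-ph/0508134].

[15] V.M. Braun *et al.*, JHEP **1704** (2017) 082 [arXiv:1612.02955].

[16] W.A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629, Springer (1978).

[17] C.A. Desoer, M. Vidyasagar, *Feedback Systems: Input-Output Properties*, Academic Press (1975).
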